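\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A sharp infinite quantum Ramsey theorem}
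\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an operator system on an infinite dimensional Hilbert space satisfies exactly one of two conditions: either some infinite rank compression approximates every trace class operator in trace norm, or some compression of finite corank is finite dimensional. In the second case we obtain an irreducible normal form. This strengthens the infinite quantum Ramsey theorem of Kennedy, Kolomatski and Spivak, and shows that an infinite quantum clique exists as soon as there are quantum cliques of every finite size. The proof is quantitative, and also shows that the diagonal quantum Ramsey number is asymptotic to $k^3$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator system} on a complex Hilbert space $H$ is a linear subspace $\V$ of the bounded operators $\B(H)$ that contains the identity and is closed under adjoints. Duan, Severini and Winter \cite{DSW} showed that operator systems do for quantum channels what confusability graphs do for classical ones, and for this reason they are regarded as noncommutative graphs. Under this analogy a set of vertices becomes an orthogonal projection $P$, and the induced subgraph becomes the compression $P\V P$.

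Weaver \cite{W17} calls a projection $P$ of rank $k$ a \emph{quantum $k$-clique} if $P\V P=P\B(H)P$, and a \emph{quantum $k$-anticlique} if $P\V P=\bC P$. He proved that one or the other exists when $\dim H\geq 8k^{11}$.

Kennedy, Kolomatski and Spivak \cite{KKS} considered projections $P$ of infinite rank. Write $\K(H)$ for the compact operators. In their terminology, $P$ is an \emph{infinite quantum clique} if $P\V P$ is dense in $P\B(H)P$ for the weak operator topology, and an \emph{infinite quantum anticlique} if $P\V P=\bC P$. It is an \emph{infinite quantum almost anticlique} if $P\V P$ is a finite dimensional subspace of $\bC P+\K(H)$. If this subspace also contains a compact self-adjoint operator whose range is dense in $PH$, then $P$ is an \emph{infinite quantum obstruction}.

\begin{thm}[Kennedy--Kolomatski--Spivak]\label{thm:kks}
For every operator system on an infinite dimensional Hilbert space, some projection is an infinite quantum clique, anticlique or obstruction.
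\end{thm}

More recently, Mijares \cite{M} gave a version in which the projection is taken from a prescribed family. The three alternatives there are unchanged.

Theorem \ref{thm:kks} does not say which operator systems have an infinite quantum clique. When there is none, it describes $\V$ only on an unspecified subspace. In this paper we replace it by a dichotomy whose two sides exclude each other, and in which the small compression omits only finitely many dimensions. We also strengthen the notions of clique and obstruction.

We write $xy^*$ for the operator $z\mapsto\langle z,y\rangle x$, and $\|\cdot\|_1$ for the trace norm, which is infinite outside the trace class. The \emph{corank} of a projection $Q$ is the rank of $I-Q$.

\begin{defn}\label{defn:main}
Let $\V\subseteq\B(H)$ be an operator system and let $P$ be a projection of infinite rank. We call $P$ a \emph{strong quantum clique} if for every trace class operator $C=PCP$ and every $\varepsilon>0$ there is $A\in\V$ with $\|PAP-C\|_1<\varepsilon$.

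We call $P$ a \emph{quantum scale of length $d\geq0$} if there is an orthonormal basis $(f_n)_{n\geq1}$ of $PH$ such that
\[
P\V P=\spn\{K_0,\ldots,K_d\},\qquad K_j=\sum_{n\geq1}a_j(n)f_nf_n^*,
\]
where $a_0(n)=1$, every $a_j(n)$ is strictly positive, and $a_{j+1}(n)/a_j(n)\to0$ as $n\to\infty$ for $0\leq j<d$.
\end{defn}

If $P$ is a strong quantum clique, then the norm closure of $P\V P$ contains $P\K(H)P$, so $P$ is an infinite quantum clique. A quantum scale is an infinite quantum anticlique if $d=0$, and an infinite quantum obstruction if $d\geq1$. Hence our main result contains Theorem \ref{thm:kks}.

\begin{thm}\label{thm:main}
An operator system $\V$ on an infinite dimensional Hilbert space $H$ satisfies exactly one of the following conditions:
\begin{enumerate}
\item $\V$ has a strong quantum clique.
\item There is a projection $Q$ of finite corank with $\dim Q\V Q<\infty$.
\end{enumerate}
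If {\rm(1)} holds and $\V$ is norm separable, then the strong quantum clique $P$ can be chosen so that the norm closure of $P\V P$ equals $\bC P+P\K(H)P$.

If {\rm(2)} holds, then every infinite rank projection dominates a quantum scale. Moreover, {\rm(2)} holds if and only if $\V$ has no quantum $k$-clique for some $k\geq2$, and then $Q$ can be chosen with corank at most $k-2$ and $\dim Q\V Q\leq k^2-1$.
\end{thm}

The first corollary has no classical counterpart, as a disjoint union of finite complete graphs shows.

\begin{cor}\label{cor:compactness}
An operator system has an infinite quantum clique if and only if it has a quantum $k$-clique for every $k$.
\end{cor}

On nonseparable spaces the third alternative of Theorem \ref{thm:kks} can be dropped altogether. More precisely, we determine when the analogue of the Erd\H{o}s--Dushnik--Miller theorem \cite{DM} holds.

\begin{cor}\label{cor:cardinal}
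Let $H$ have infinite dimension $\kappa$. If $\kappa$ has uncountable cofinality, then every operator system on $H$ has a strong quantum clique or a quantum anticlique of rank $\kappa$. This fails whenever $\kappa$ has countable cofinality. In particular, every operator system on a nonseparable space has a strong quantum clique or an infinite quantum anticlique.
\end{cor}

The main theorem of \cite{M} concerns families of projections that are ``wide'' and ``selective''. Such families are nonempty and satisfy (a) and (b) below by definition. The next corollary shows that their other defining properties are unnecessary, and that the clique can be taken to be strong.

\begin{cor}\label{cor:families}
Let $H$ be separable and let $\F$ be a nonempty family of infinite rank projections with the following properties:
\begin{enumerate}
\item[(a)] If $P_1,P_2$ have infinite rank and $P_1\vee P_2\in\F$, then $P_1\in\F$ or $P_2\in\F$.
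\item[(b)] If $P\in\F$ and $R\leq P$ has finite rank, then $P-R\in\F$.
\end{enumerate}
Then for every operator system on $H$, the family $\F$ contains a strong quantum clique, an infinite quantum anticlique or an infinite quantum obstruction.
\end{cor}

The bounds in Theorem \ref{thm:main} also hold for operator systems in the matrix algebra $M_n$, where they have the following consequences.

\begin{cor}\label{cor:finite}
Let $k\geq2$.
\begin{enumerate}
\item If $n\geq k^3-1$, then every operator system in $M_n$ has a quantum $k$-clique or a quantum $k$-anticlique.
\item If $n\geq k^3$, then the largest dimension of an operator system in $M_n$ with no quantum $k$-clique is $2(k-2)n-(k-2)^2+3$.
\end{enumerate}
\end{cor}

Weaver \cite[Proposition 2.1]{W19} observed that the conclusion of (1) fails for $n=(k-1)(k^2-1)$, so the least admissible $n$ is $k^3+O(k^2)$. The proof of (1) combines our bounds with an estimate for anticliques due to Zhang, discussed before Lemma \ref{lem:variational}. The off-diagonal Ramsey numbers for cliques of size two were found by Allen and Kornell \cite{AK}. Part (2) solves the quantum Tur\'an problem for cliques when $n\geq k^3$. In \cite{W19} the stated value is shown to be a lower bound, and the upper bound obtained there is $16k^8n$.

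The next three examples show that the conclusions above cannot be improved in several natural ways.

\begin{example}\label{ex:powers}
Let $(e_n)$ be the standard basis of $\ell^2=\ell^2(\bN)$, let $K=\sum_n n^{-1}e_ne_n^*$, and let $\V_d=\spn\{I,K,\ldots,K^d\}$. The identity is a quantum scale of length $d$ for $\V_d$. By Lemma \ref{lem:rigid}, every infinite rank compression of $\V_d$ has dimension $d+1$. So scales of every length are needed in Theorem \ref{thm:main}. Taking $d=k^2-2$ shows that the bound $k^2-1$ is optimal.

Now let $\V=\bigcup_d\V_d$. No nonzero element of $\V$ has an infinite rank compression equal to zero, so $\V$ satisfies condition (1). However, $P\V P\subseteq\bC P+\K(\ell^2)$ for every $P$. Moreover, if $P$ has infinite rank, then $P\V P$ contains no nonzero finite rank operator, since such an operator would vanish on an infinite dimensional subspace of $P\ell^2$. Thus approximation in Definition \ref{defn:main} cannot be replaced by equality, even for operators of rank one.
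\end{example}

\begin{example}\label{ex:rows}
This example is due to Weaver \cite[Section 3]{W19} in finite dimensions. Let $R$ be a projection of corank $k-2$ on $\ell^2$ and let $\V=\{A:RAR\in\bC R\}$. Every $k$-dimensional subspace meets $R\ell^2$ in dimension at least two, so $\V$ has no quantum $k$-clique. If $Q$ has corank less than $k-2$, then $Q\ell^2$ contains a unit vector $x\in\ker R$, and $xy^*\in Q\V Q$ for all $y\in Q\ell^2$. So the bound $k-2$ is optimal.
\end{example}

\begin{example}
Let $\V$ consist of all diagonal operators on $\ell^2(\kappa)$. Every nonzero compression of $\V$ contains a rank one operator, so there is no anticlique of rank greater than one (cf.\ \cite[Proposition 2.1]{W17}). If $P$ has uncountable rank and $0\neq x\in P\ell^2(\kappa)$, then some nonzero $y\in P\ell^2(\kappa)$ vanishes on the countable support of $x$. Then $\langle Ax,y\rangle=0$ for all $A\in\V$, so $P$ is not a clique. Hence the clique in Corollary \ref{cor:cardinal} cannot be required to have uncountable rank.
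\end{example}

For the operator system of a quantum channel, anticliques are error correcting codes \cite{KL,KLV}. In these terms, condition (2) says that after finitely many input dimensions are discarded, only finitely many of the Knill--Laflamme conditions remain independent, however many Kraus operators the channel has.

Section \ref{sec:compression} proves the lemma that produces the projection $Q$. In Section \ref{sec:reduction} we construct strong quantum cliques from finite ones, which reduces the main theorem to finite dimensional operator systems. These are treated in Section \ref{sec:finite}. Theorem \ref{thm:main} and its corollaries are deduced in Section \ref{sec:main}.

\section{Compression lemma}\label{sec:compression}

Suppose that $X$ is a bounded operator from a Hilbert space into $H$, and that $X$ is bounded below. In the polar decomposition $X=U|X|$, the operator $U$ is an isometry with the same range as $X$, and $|X|$ is invertible. We write $P_X=UU^*$. As in \cite[Lemma 2.1]{KKS}, we pass between $X$ and $P_X$ by the identity
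\begin{equation}\label{eq:polar}
U^*AU=|X|^{-1}(X^*AX)|X|^{-1},\qquad A\in\B(H).
\end{equation}
In particular, $\V$ has a quantum $k$-clique if and only if $X^*\V X=M_k$ for some $X\in\B(\bC^k,H)$, since such an $X$ is necessarily injective. The self-adjoint part of $\V$ is denoted by $\V_\sa$.

\begin{lem}\label{lem:dense}
Let $\W\subseteq\B(H)$ be a subspace. The set of $X\in\B(\bC^k,H)$ with $X^*\W X=M_k$ is open, and it is either empty or dense.
\end{lem}

\begin{proof}
Suppose $X$ is in the set, and choose $A_1,\ldots,A_{k^2}\in\W$ such that the matrices $X^*A_iX$ form a basis of $M_k$. Let $p(Z)$ be the determinant of the matrices $Z^*A_iZ$ with respect to this basis. Then $p$ is continuous and $p(X)=1$, which proves openness. For any $Y$, the function $t\mapsto p((1-t)Y+tX)$ is a nonzero polynomial in the real variable $t$. It is therefore nonzero for all small $t>0$, which proves density.
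\end{proof}

The next lemma is the key to the paper. Perturbing an element of maximal rank is a standard device for spaces of matrices of bounded rank, going back at least to Flanders \cite{F}. Here we need the second order term of the perturbation as well as the first. For multilinear maps, analogues of quantum cliques were studied by Qiao \cite{Q} and by Chen and Ye \cite{CY}, who bound their size in terms of tensor ranks. The case $k=2$ of the lemma is \cite[Theorem 3.3]{W17} when $H$ is finite dimensional.

\begin{lem}\label{lem:compression}
Let $k\geq2$ and let $\V$ be an operator system on a Hilbert space $H$ with $\dim H\geq k$. If $\V$ has no quantum $k$-clique, then there is a projection $Q$ of corank at most $k-2$ such that $\dim Q\V Q\leq k^2-1$.
\end{lem}

\begin{proof}
For $Z\in\B(\bC^k,H)$, consider the real linear map
\[
\Phi_Z:\V_\sa\to(M_k)_\sa,\qquad \Phi_Z(A)=Z^*AZ.
\]
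Let $r$ be the largest rank of any $\Phi_Z$. By hypothesis $r\leq k^2-1$. The set of $Z$ for which $\Phi_Z$ has rank $r$ is open, and the injective $Z$ are dense. So we may fix an injective $X$ such that $\Phi_X$ has rank $r$. Put $\N=\ker\Phi_X$. Since $\N$ has codimension $r$ in $\V_\sa$, it suffices to find a projection $Q$ of corank at most $k-2$ with $Q\N Q=0$.

Give $(M_k)_\sa$ the trace inner product and choose $\rho\neq0$ orthogonal to the range of $\Phi_X$. Since $I\in\V$, we have $\tr(\rho X^*X)=0$. As $X^*X$ is positive definite, $\rho$ has both a positive and a negative eigenvalue. In particular, its rank is at least two.

Choose $A_1,\ldots,A_r\in\V_\sa$ whose images under $\Phi_X$ are linearly independent. For $Z$ near $X$, the matrices $\Phi_Z(A_i)$ are still independent, so by the maximality of $r$ they span the range of $\Phi_Z$. Let $\sigma(Z)$ be the component of $\rho$ orthogonal to these $r$ matrices. Then $\sigma(X)=\rho$, and
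\begin{equation}\label{eq:annihilate}
\tr\big(\sigma(Z)Z^*AZ\big)=0
\end{equation}
for all $A\in\V_\sa$ and all $Z$ near $X$. The matrices $\Phi_Z(A_i)$ are continuous real quadratic functions of $Z$, and $\sigma(Z)$ is a rational function of their entries whose denominator is their Gram determinant. Hence $\sigma$ is Fr\'echet differentiable at $X$. Let $D$ be its derivative there, which is a bounded real linear map.

Let $A\in\N$, $z\in H$ and $v\in\bC^k$, and put $Z_t=X+tzv^*$ for real $t$. With $u=X^*Az$, we have
\[
Z_t^*AZ_t=t(uv^*+vu^*)+t^2\langle Az,z\rangle vv^*.
\]
Substituting in \eqref{eq:annihilate} and dividing by $t$ gives, for small $t\neq0$,
\begin{equation}\label{eq:expand}
2\re\langle Az,X\sigma(Z_t)v\rangle+t\langle Az,z\rangle\langle\sigma(Z_t)v,v\rangle=0.
\end{equation}
Letting $t\to0$ yields $\re\langle z,AX\rho v\rangle=0$. Since $z$ and $v$ are arbitrary,
\begin{equation}\label{eq:first}
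AX\rho=0,\qquad A\in\N.
\end{equation}

Now fix $v$ with $\langle\rho v,v\rangle=1$, and define a bounded real linear map $\ell:H\to\bC^k$ by $\ell(z)=D(zv^*)v$. Note that $\ell$ does not depend on $A$. The terms of order $t$ in \eqref{eq:expand} give
\[
2\re\langle Az,X\ell(z)\rangle+\langle Az,z\rangle=0.
\]
Averaging this with the same identity for $iz$, we obtain
\begin{equation}\label{eq:second}
2\re\langle z,AXLz\rangle+\langle Az,z\rangle=0,\qquad A\in\N,\ z\in H,
\end{equation}
where $Lz=\frac12(\ell(z)-i\ell(iz))$. The map $L$ is bounded and complex linear.

Let $Q$ be the projection onto $\{z\in H:Lz\in\rho\,\bC^k\}$. This is a closed complex subspace of codimension at most $k-\operatorname{rank}\rho\leq k-2$. For $z\in QH$ and $A\in\N$, \eqref{eq:first} gives $AXLz=0$, and then \eqref{eq:second} gives $\langle Az,z\rangle=0$. By polarization, $QAQ=0$.
\end{proof}

\section{Reduction to the finite dimensional case}\label{sec:reduction}

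In this section $H$ is separable and infinite dimensional. Fix an orthonormal basis $(h_n)$ and a free ultrafilter on $\bN$. Let $\omega(A)$ be the limit of $\langle Ah_n,h_n\rangle$ along the ultrafilter, so that $\omega$ is a state on $\B(H)$. The first lemma is a familiar fact about essential numerical ranges.

\begin{lem}\label{lem:state}
Let $\mathcal A\subseteq\ker\omega$ be finite, let $F\subseteq H$ be a finite dimensional subspace, and let $\varepsilon>0$. Then there is a unit vector $y\perp F$ with $|\langle Ay,y\rangle|<\varepsilon$ for all $A\in\mathcal A$.
\end{lem}

\begin{proof}
Let $R$ be the projection onto $F^\perp$. Since $I-R$ has finite rank, the vectors $y_n=Rh_n/\|Rh_n\|$ are defined for large $n$ and satisfy $\|y_n-h_n\|\to0$. Hence $\langle Ay_n,y_n\rangle\to0$ along the ultrafilter for each $A\in\mathcal A$, and some $y_n$ has the required property.
\end{proof}

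\begin{lem}\label{lem:hyperplane}
Suppose that the operator system $\V\subseteq\B(H)$ has a quantum $(n+1)$-clique, and let $\W=\V\cap\ker\omega$. Then the operators $X$ with $X^*\W X=M_n$ are dense in $\B(\bC^n,H)$.
\end{lem}

\begin{proof}
Choose $Y$ with $Y^*\V Y=M_{n+1}$. Then $Y^*\W Y$ has codimension at most one, so its annihilator under the trace pairing is $\bC\rho$ for some $\rho\in M_{n+1}$. Choose an isometry $J:\bC^n\to\bC^{n+1}$. If $\rho\neq0$, choose it so that its range does not contain the range of $\rho$. If $\tau\in M_n$ annihilates $(YJ)^*\W(YJ)$, then $J\tau J^*\in\bC\rho$, which forces $\tau=0$. Hence $(YJ)^*\W(YJ)=M_n$, and Lemma \ref{lem:dense} applies.
\end{proof}

Let $\T$ denote the separable Banach space of trace class operators from $\ell^2$ to $H$. We now construct an isometry whose generic perturbation by an element of $\T$ gives a strong quantum clique.

\begin{lem}\label{lem:generic}
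Suppose that the operator system $\V\subseteq\B(H)$ has a quantum $k$-clique for every $k$. Let $\W=\V\cap\ker\omega$, and let $(B_n)$ be any sequence in $\W$. Then there are an isometry $V:\ell^2\to H$ and a dense $G_\delta$ set $\G\subseteq\T$ with the following properties:
\begin{enumerate}
\item Each $V^*B_nV$ is compact.
\item For every $T\in\G$, every trace class operator $C$ on $\ell^2$ and every $\varepsilon>0$, there is $A\in\W$ with
\begin{equation}\label{eq:approx}
\|(V+T)^*A(V+T)-C\|_1<\varepsilon.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_n$ be the projection of $\ell^2$ onto $\bC^n=\spn\{e_1,\ldots,e_n\}$. We identify $\B(\bC^n,H)$ with the operators $X=XE_n$, and $M_n$ with the operators $C=E_nCE_n$.

Consider pairs $(S,C)$, where $S\in\T$ and $C$ is a trace class operator on $\ell^2$. There is a countable dense set of such pairs, each of which lies in $\B(\bC^m,H)\times M_m$ for some $m$. List its members so that each appears infinitely often, and replace the $n$th term $(S,C)$ by $(S_n,C_n)=(SE_n,E_nCE_n)$. Then every pair is the trace norm limit of a subsequence of $((S_n,C_n))$.

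We recursively choose unit vectors $y_n\in H$, operators $X_n\in\B(\bC^n,H)$ and operators $A_n\in\W$. At stage $n$, put
\[
\mathcal A_n=\{A_j,A_j^*,B_j,B_j^*:j<n\}\subseteq\ker\omega.
\]
By Lemma \ref{lem:state}, there is a unit vector $y_n$ such that for all $j<n$ and all $A\in\mathcal A_n$,
\begin{equation}\label{eq:choice}
y_n\perp y_j,\quad y_n\perp Ay_j,\quad y_n\perp AX_j\bC^j,\quad|\langle Ay_n,y_n\rangle|<2^{-n}.
\end{equation}
Put $V_n=\sum_{j\leq n}y_je_j^*$. By Lemma \ref{lem:hyperplane}, there is $X_n$ with
\[
\|X_n-V_n-S_n\|_1<1/n\qquad\text{and}\qquad X_n^*\W X_n=M_n.
\]
Finally, choose $A_n\in\W$ with $X_n^*A_nX_n=C_n$.

Define the isometry $V$ by $Ve_n=y_n$. By \eqref{eq:choice}, the operator $V^*B_nV$ is the sum of an element of $M_n$ and a diagonal operator whose entries tend to zero. This proves (1).

Let $T_n=X_n-V_n$. Then $\|T_n-S_n\|_1<1/n$ and $V+T_n=X_n+V(I-E_n)$. The orthogonality relations \eqref{eq:choice} at the stages $m>n$ give
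\[
(V+T_n)^*A_n(V+T_n)=C_n+\sum_{m>n}\langle A_ny_m,y_m\rangle e_me_m^*,
\]
and the last sum has trace norm less than $2^{-n}$.

Let $\U(C,\varepsilon)$ be the set of $T\in\T$ for which \eqref{eq:approx} holds for some $A\in\W$. This set is open, because for $X=V+T$ and $X'=V+T'$,
\[
\|X^*AX-X'^*AX'\|_1\leq\|A\|\,(\|X\|+\|X'\|)\,\|T-T'\|_1.
\]
It is also dense. Indeed, given $S\in\T$, take a subsequence along which $(S_n,C_n)\to(S,C)$. Along this subsequence $T_n\to S$, and eventually $T_n\in\U(C,\varepsilon)$. By Baire's theorem, $\G=\bigcap_{n,l\geq1}\U(C_n,1/l)$ is a dense $G_\delta$. It satisfies (2) because $(C_n)$ is dense in the trace class.
\end{proof}

\begin{prop}\label{prop:clique}
Let $\V$ be an operator system on a separable Hilbert space $H$ with a quantum $k$-clique for every $k$. Then there are strong quantum cliques $P_1,P_2$ with $P_1\vee P_2=I$. If $\V$ is norm separable, they can be chosen so that the norm closure of $P_i\V P_i$ is $\bC P_i+P_i\K(H)P_i$.
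\end{prop}

\begin{proof}
Apply Lemma \ref{lem:generic}, taking $(B_n)$ to be norm dense in $\W$ if $\V$ is norm separable, and zero otherwise. The operator $S=\sum_n4^{-n}h_ne_n^*$ has dense range and $\|S\|_1=1/3$. Since $\G\cap(\G-S)$ is dense, it contains some $T$ with $\|T\|_1<1/2$. The operators $X_1=V+T$ and $X_2=V+T+S$ are bounded below. Put $P_i=P_{X_i}$.

Conjugation by $|X_i|^{-1}$ is a trace norm homeomorphism of the trace class. So \eqref{eq:polar} and \eqref{eq:approx} show that $P_i$ is a strong quantum clique. The range of $S=X_2-X_1$ lies in $P_1H+P_2H$, so $P_1\vee P_2=I$.

If $\V$ is norm separable, then $V^*\W V$ consists of compact operators. The same is true of $X_i^*\W X_i$, and hence of $P_i\W P_i$. Since $\V=\bC I+\W$, the last assertion follows.
\end{proof}

\section{Finite dimensional case}\label{sec:finite}

We now suppose that $\dim\V<\infty$. We begin with the diagonalization argument used in \cite{KLV} and \cite[Lemma 3.1]{KKS}.

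\begin{lem}\label{lem:diagonal}
Let $\V$ be a finite dimensional operator system on a Hilbert space $H$ of infinite dimension $\kappa$. There is an orthonormal family $(x_\alpha)_{\alpha<\kappa}$ with $\langle Ax_\alpha,x_\beta\rangle=0$ for all $A\in\V$ and $\alpha\neq\beta$.
\end{lem}

\begin{proof}
Recursively choose a unit vector $x_\alpha$ orthogonal to $\V x_\beta$ for all $\beta<\alpha$. This is possible because these subspaces are spanned by fewer than $\kappa$ vectors in total. The conclusion follows since $\V$ is unital and self-adjoint.
\end{proof}

An infinite quantum obstruction can dominate an infinite quantum anticlique. For example, this happens for the span of $I$ and $\operatorname{diag}(1,-1,\frac12,-\frac12,\ldots)$, where the vectors $e_{2n-1}+e_{2n}$ span an anticlique. By contrast, a quantum scale cannot be simplified by further compression.

\begin{lem}\label{lem:rigid}
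Let $P$ be a quantum scale of length $d$ for $\V$. Then $\dim R\V R=d+1$ for every infinite rank projection $R\leq P$.
\end{lem}

\begin{proof}
Let $B=\sum_jc_jK_j$, where the $c_j$ are real and not all zero. For all $n$ greater than some $N$, the entry $\langle Bf_n,f_n\rangle$ is nonzero and has the sign of the first nonzero $c_j$. The range of $R$ contains a unit vector $x$ orthogonal to $f_1,\ldots,f_N$, and $\langle Bx,x\rangle\neq0$. So the self-adjoint operators $RK_jR$ are linearly independent.
\end{proof}

\begin{prop}\label{prop:scale}
Every finite dimensional operator system $\V$ on an infinite dimensional Hilbert space has a quantum scale.
\end{prop}

\begin{proof}
Take a sequence $(x_n)$ from Lemma \ref{lem:diagonal}. Let $\U$ be the real vector space of sequences $(\langle Ax_n,x_n\rangle)_n$ with $A\in\V_\sa$. Pass to a subsequence for which $\dim\U$ is as small as possible, say $d+1$. Then restriction to any further subsequence is injective on $\U$, so a nonzero element of $\U$ has only finitely many zeros. Fix the supremum norm on $\U$.

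We construct subspaces $\U=\U_0\supset\cdots\supset\U_{d+1}=0$, each of codimension one in the previous one. Suppose that $\U_j\neq0$ has been defined, and let $\delta_n\in\U_j^*$ be evaluation at $n$. Then $\delta_n\neq0$ for large $n$. After passing to a subsequence, $\delta_n/\|\delta_n\|$ converges to a functional $\varphi_j$ of norm one. Put $\U_{j+1}=\ker\varphi_j$, and choose $a_j\in\U_j$ with $\varphi_j(a_j)>0$. For $j=0$ we have $\|\delta_n\|=1$, so we may take $a_0$ to be the constant sequence $1$. Then $a_j(n)>0$ for large $n$, and
\[
\lim_n\frac{b(n)}{a_j(n)}=\frac{\varphi_j(b)}{\varphi_j(a_j)}=0,\qquad b\in\U_{j+1}.
\]

The sequences $a_0,\ldots,a_d$ form a basis of $\U$. After discarding finitely many terms, they are all strictly positive. The projection onto the closed span of the remaining vectors $x_n$ is a quantum scale of length $d$.
\end{proof}

The next proof turns convex combinations of diagonal entries into an anticlique, as in \cite{KLV}. We use condensation points where that paper uses Tverberg's theorem.

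\begin{prop}\label{prop:uncountable}
Let $\V$ be a finite dimensional operator system on a Hilbert space whose dimension $\kappa$ has uncountable cofinality. Then $\V$ has a quantum anticlique of rank $\kappa$.
\end{prop}

\begin{proof}
Let $A_1,\ldots,A_m$ be a basis of $\V_\sa$. Take $(x_\alpha)$ from Lemma \ref{lem:diagonal}, and put $p_\alpha=(\langle A_ix_\alpha,x_\alpha\rangle)_{i\leq m}\in\bR^m$. Call a subset of $\bR^m$ \emph{large} if it contains $p_\alpha$ for $\kappa$ many indices $\alpha$. By the hypothesis on $\kappa$, a countable union of sets that are not large is not large.

Let $L$ be a large affine subspace of least dimension $s$. Let $C$ be the set of points of $L$ all of whose neighbourhoods in $L$ are large. By second countability, $L\setminus C$ is not large. Hence $C$ is large, and by minimality its affine span is $L$. Choose affinely independent points $c_0,\ldots,c_s\in C$, and let $q=(q_1,\ldots,q_m)$ be their barycentre. There are neighbourhoods $O_j$ of $c_j$ in $L$ such that any set meeting every $O_j$ has $q$ in its convex hull.

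Each $O_j$ is large. We can therefore recursively choose pairwise disjoint finite sets of indices $F_\gamma$, for $\gamma<\kappa$, and weights $t_\alpha\geq0$ such that
\[
\sum_{\alpha\in F_\gamma}t_\alpha=1,\qquad\sum_{\alpha\in F_\gamma}t_\alpha p_\alpha=q.
\]
The vectors $w_\gamma=\sum_{\alpha\in F_\gamma}\sqrt{t_\alpha}\,x_\alpha$ are orthonormal. They satisfy $\langle A_iw_\gamma,w_\gamma\rangle=q_i$, and $\langle A_iw_\gamma,w_{\gamma'}\rangle=0$ for $\gamma\neq\gamma'$. So the projection $P$ onto their closed span satisfies $PA_iP=q_iP$ for all $i$.
\end{proof}

The last lemma is used only for Corollary \ref{cor:finite}(1), and we claim no novelty for it. According to \cite{RT}, a preprint of Zhang obtains its conclusion by a variational method under the slightly weaker hypothesis $n\geq dk-1$. We have not seen that preprint, so we supply a variational proof of the statement that we need.

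\begin{lem}\label{lem:variational}
Let $\V\subseteq M_n$ be an operator system of dimension $d$. If $n>dk$, then $\V$ has a quantum $k$-anticlique.
\end{lem}

\begin{proof}
Let $A_1,\ldots,A_d$ be a basis of $\V_\sa$. For an isometry $X:\bC^k\to\bC^n$, put
\[
B_i=X^*A_iX,\qquad \tau_i=B_i-k^{-1}\tr(B_i)I,\qquad f(X)=\sum_i\tr(\tau_i^2).
\]
By compactness, we can choose $X$ minimizing $f$. Since $n>dk$, there is a unit vector $z$ orthogonal to the ranges of all $AX$ with $A\in\V$. For a unit vector $v\in\bC^k$ and $0\leq t\leq1$, put
\[
R_t=(I-tvv^*)^{1/2},\qquad X_t=XR_t+\sqrt t\,zv^*.
\]
Then $X_t$ is an isometry, and $X_t^*A_iX_t=R_tB_iR_t+t\langle A_iz,z\rangle vv^*$. The right derivative of $f(X_t)$ at $t=0$ is nonnegative, which means that
\[
\sum_i\Big(\langle A_iz,z\rangle\langle\tau_iv,v\rangle-\re\langle\tau_iB_iv,v\rangle\Big)\geq0.
\]
Sum this inequality over $v$ in an orthonormal basis of $\bC^k$. Since $\tr\tau_i=0$ and $\tr(\tau_iB_i)=\tr(\tau_i^2)$, we obtain $-f(X)\geq0$. Hence every $B_i$ is scalar.
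\end{proof}

\section{Main results}\label{sec:main}

The following statement combines Theorem \ref{thm:main} and Corollary \ref{cor:compactness}.

\begin{thm}\label{thm:end}
For an operator system $\V$ on an infinite dimensional Hilbert space $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\V$ has a strong quantum clique.
\item[(ii)] $\V$ has an infinite quantum clique.
\item[(iii)] $\dim Q\V Q=\infty$ for every projection $Q$ of finite corank.
\item[(iv)] $\V$ has a quantum $k$-clique for every $k$.
\end{enumerate}
If these hold and $\V$ is norm separable, then there is a strong quantum clique $P$ for which $P\V P$ has norm closure $\bC P+P\K(H)P$. If $\V$ has no quantum $k$-clique, where $k\geq2$, then $\dim Q\V Q\leq k^2-1$ for some $Q$ of corank at most $k-2$, and every infinite rank projection dominates a quantum scale.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) holds because the trace class is weakly dense.

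Suppose that $P$ is an infinite quantum clique and $Q$ has finite corank. Then $R=P\wedge Q$ has infinite rank and $R\V R$ is weakly dense in $R\B(H)R$. Finite dimensional subspaces are weakly closed, so $R\V R$ is infinite dimensional, and hence so is $Q\V Q$. This proves (ii)$\Rightarrow$(iii).

Lemma \ref{lem:compression} gives (iii)$\Rightarrow$(iv), along with the stated bounds.

If (iv) holds, choose a quantum $k$-clique for each $k$ and compress $\V$ to the closed span of their ranges. This space is separable, and the compression still satisfies (iv). Proposition \ref{prop:clique} now gives (i) and the assertion about norm closures.

Finally, suppose that $Q$ has finite corank and $\dim Q\V Q<\infty$. If $R$ is any infinite rank projection, then $R\wedge Q$ has infinite rank and compresses $\V$ to a finite dimensional operator system. By Proposition \ref{prop:scale}, it dominates a quantum scale.
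\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cardinal}]
A subspace of finite codimension in $H$ has dimension $\kappa$, so the first assertion follows from Theorem \ref{thm:main} and Proposition \ref{prop:uncountable}. The last assertion follows by compressing to a subspace of dimension $\aleph_1$.

If $\kappa$ has countable cofinality, write $H=\bigoplus_{n\geq1}H_n$ with $\dim H_n<\kappa$. Let $K$ act as $1/n$ on $H_n$. The operator system $\spn\{I,K\}$ has no infinite quantum clique. Suppose that $P$ has rank $\kappa$ and $PKP=\lambda P$. Then $\lambda>0$, since $K$ is positive and injective. But for every $n$, the space $PH$ contains a unit vector orthogonal to $H_1\oplus\cdots\oplus H_n$, which gives $\lambda\leq1/(n+1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Let $\V$ be the operator system. Compressing to a member of $\F$, and keeping only the members below it, we may assume that $I\in\F$. If $\V$ has quantum cliques of all finite sizes, then Proposition \ref{prop:clique} and (a) give a strong quantum clique in $\F$. Otherwise, by Lemma \ref{lem:compression} and (b), we may compress once more and assume also that $\dim\V<\infty$.

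Let $V:\ell^2\to H$ be an isometry onto the range of a quantum scale. Let $S:\ell^2\to H$ be compact with dense range and $\|S\|<1$. For each $A\in\V$ there is $\lambda\in\bC$ such that $V^*(A-\lambda I)V$ is compact, and then $(V+S)^*(A-\lambda I)(V+S)$ is compact too. By \eqref{eq:polar}, both $P_V$ and $P_{V+S}$ are infinite quantum almost anticliques. Their join is $I$, so one of them belongs to $\F$.

Among the infinite quantum almost anticliques in $\F$, choose $P$ with $\dim P\V P$ minimal. If this dimension is one, then $P$ is an anticlique. Otherwise $P\V P$ contains a nonzero compact self-adjoint operator $K$. Let $R\leq P$ be the projection onto the closure of its range. Compression by $P-R$ annihilates $K$, so $P-R\notin\F$ by minimality. By (b), it follows that $R$ has infinite rank. Then $R\in\F$, by (a) if $P-R$ has infinite rank and by (b) otherwise. Since $K\in R\V R$, the projection $R$ is an infinite quantum obstruction.
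\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Let $\V\subseteq M_n$ have no quantum $k$-clique, where $n\geq k^3-1$. Take $Q$ from Lemma \ref{lem:compression}. After shrinking $Q$, we may assume that its rank is exactly $m=n-k+2$. Put $d=\dim Q\V Q\leq k^2-1$.

We have $m\geq k^3-k+1>dk$, so Lemma \ref{lem:variational} applied to $Q\V Q$ proves (1).

The number in (2) equals $n^2-m^2+3$. As in \cite{W19}, it is attained by $\{A:QAQ\in\mathcal S\}$, where $\mathcal S$ is any three dimensional operator system on $Q\bC^n$. This system has no quantum $k$-clique by the argument of Example \ref{ex:rows}.

For the upper bound, suppose that $n\geq k^3$ and $\dim\V\geq n^2-m^2+4$. The kernel of $A\mapsto QAQ$ on $M_n$ has dimension $n^2-m^2$, so $d\geq4$. Let $\N$ be the annihilator of $\V$ under the trace pairing. Then $\dim\N\leq m^2-4$, while $\dim(\N\cap QM_nQ)=m^2-d$. The elements of $\N\cap QM_nQ$ vanish on $\ker Q$, so the space
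\[
F=\spn\{\rho x:\rho\in\N,\ x\in\ker Q\}
\]
has dimension at most $(d-4)(k-2)\leq n-k$.

Since $d\geq4$, the case $k=2$ of Lemma \ref{lem:compression} gives a quantum $2$-clique with range $G\subseteq Q\bC^n$. Put $Y_0=G\oplus\ker Q$, which has dimension $k$ and satisfies $Y_0^\perp\subseteq Q\bC^n$. The $k$-dimensional subspaces near $Y_0$ are those of the form $Y=(I+L)Y_0$ with $L:Y_0\to Y_0^\perp$ small. For such a subspace, $Y\cap Q\bC^n=(I+L)G$ is the range of a quantum $2$-clique, by Lemma \ref{lem:dense}. Since $\dim F\leq n-k$, the $k$-dimensional subspaces meeting $F$ trivially are dense. So we can also arrange that $Y\cap F=0$.

The projection onto $Y$ is not a quantum $k$-clique, so there is a nonzero self-adjoint $\rho\in\N$ with range in $Y$. Then $\rho(\ker Q)\subseteq Y\cap F=0$, so the range of $\rho$ lies in $Y\cap Q\bC^n$. But a self-adjoint operator that is supported on a quantum clique and annihilates $\V$ must be zero. This contradiction proves (2).
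\end{proof}

\end{document}
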